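\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Decomposing inversion sets in simplicial arrangements]{Decomposing Inversion Sets in Simplicial Arrangements and Finite Weyl Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a chamber $C$ of a simplicial arrangement. The inversion set of a chamber $D$ consists of the hyperplanes separating $D$ from $C$. We study partitions of the arrangement into inversion sets. For every simplicial arrangement, realizable or not, we prove that these are built by inflation from partitions whose parts all have full rank. For every crystallographic arrangement (equivalently, every finite Weyl groupoid), and for the arrangements of regular polygons, we prove that at most two parts have full rank. This gives a complete recursive description, extending those known for permutations and for quotient root systems. The bound of two does not extend to all simplicial oriented matroids: we construct a counterexample with $21$ pseudolines.
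\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\A$ be a \emph{simplicial arrangement} of rank $n$. By this we mean a finite set of linear hyperplanes in $\R^n$ whose chambers are simplicial cones, in which case we call $\A$ \emph{real}, or more generally a simple oriented matroid whose topes are all simplicial. We speak of hyperplanes, chambers and faces in both cases.

Fix a chamber $C$. Write $\Delta^+$ for the set of hyperplanes and $S$ for the set of the $n$ walls of $C$, and call their elements \emph{positive roots} and \emph{simple roots}. When $\A$ is real we represent each hyperplane by a linear form which is positive on $C$. The \emph{inversion set} of a chamber $D$ is
$$\Phi(D):=\{H\in\Delta^+\mid H\text{ separates }D\text{ from }C\}.$$
For the braid arrangement these are the inversion sets of permutations.

\begin{definition}
A \emph{decomposition} of an inversion set $\Phi$ is an expression $\Phi=\Phi_1\sqcup\dots\sqcup\Phi_r$ whose \emph{parts} $\Phi_a$ are inversion sets. We call $\Phi\neq\emptyset$ \emph{irreducible} if each of its decompositions has only one non-empty part. A decomposition is irreducible if its non-empty parts are.
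\end{definition}

\begin{problem}\label{problem}
Find the decompositions of $\Delta^+$ for a simplicial arrangement $\A$.
\end{problem}

The complement $\Phi^c$ of $\Phi=\Phi(D)$ is $\Phi(-D)$, so the problem includes that of decomposing any single inversion set.

\subsection{}
Dewji, Dimitrov, McCabe, Roth, Wehlau and Wilson \cite{DDMRWW} solved Problem~\ref{problem} in types $A$, $B$ and $C$. Their main theorem says that every decomposition is an inflation of one with at most two non-empty parts. In type $A$ this is closely related to Gallai's modular decomposition of graphs \cite{Ga}; see Katth\"an \cite{K}. Dimitrov, Gigliotti, Ossip, Paquette and Wehlau \cite{DGOPW} extended the theorem to quotient root systems, that is, to all restrictions of Weyl arrangements. Theirs is the closest earlier work. Gimenez and Oh \cite{GO} describe the decompositions with $n$ parts for all finite Coxeter groups.

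Decompositions also occur as the hypercubes of Dyer and Wang. They ask for a concrete description of these in several settings, among them finite Coxeter groupoids and finite simplicial oriented matroids \cite[\S5.4]{DW}.

We will solve the problem for two classes of real arrangements. A real simplicial arrangement is \emph{crystallographic} if the roots can be scaled so that, for every chamber, each root is an integer combination of the roots of the walls of that chamber. These are the arrangements of finite Weyl groupoids \cite{C11}. A \emph{regular} arrangement has rank three and consists, in the projective plane, of the sides and the axes of symmetry of a regular $m$-gon, with the line at infinity optionally added when $m$ is even. Apart from near-pencils, these are the infinite families in Gr\"unbaum's catalogue \cite{Gr}.

\subsection{}
For $I\subseteq S$ let $X_I$ be the intersection of the hyperplanes in $I$. The hyperplanes containing $X_I$ form the \emph{localization} $\A_I$, with set of positive roots $\Delta_I^+$. The others cut out on $X_I$ the \emph{restriction} $\A/I$, with set of positive roots $\Delta^+/I$. Both arrangements are simplicial and inherit a base chamber from $C$. Let $\pi_I\colon\Delta^+\setminus\Delta_I^+\to\Delta^+/I$ be the map $H\mapsto H\cap X_I$. Following \cite{DGOPW}, for inversion sets $\Psi$ of $\A/I$ and $\Xi$ of $\A_I$ we define the \emph{inflation}
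$$\Psi[\Xi]:=\pi_I^{-1}(\Psi)\sqcup\Xi .$$
It is an inversion set of $\A$; see \S\ref{sec:blocks}.

\begin{definition}
A subset $I\subseteq S$ is a \emph{block} of an inversion set $\Phi$ if $\Phi=\Psi[\Xi]$ for some $\Psi$ and $\Xi$ as above. It is a block of a decomposition if it is a block of every part. An inversion set is \emph{simple}, and a decomposition is \emph{primitive}, if its only blocks are $\emptyset$ and $S$. The \emph{support} $\supp\Phi$ is the smallest $I$ with $\Phi\subseteq\Delta_I^+$. It is \emph{full} if it equals $S$.
\end{definition}

\subsection{}
A decomposition of $\Delta^+/I$ and a decomposition of $\Delta_I^+$, indexed by the same set, inflate part by part to a decomposition of $\Delta^+$. Our first result reverses this process in complete generality.

\begin{theorem}\label{thm:reduction}
Let $\A$ be any simplicial arrangement and let $\Delta^+=\Phi_1\sqcup\dots\sqcup\Phi_r$ be a decomposition.
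\begin{itemize}
\item[(i)] The support of each part is a block of the decomposition.
\item[(ii)] Let $I$ be a maximal proper block of the decomposition and write $\Phi_a=\Psi_a[\Xi_a]$. Then
\begin{equation}\label{eq:two}
\Delta^+/I=\Psi_1\sqcup\dots\sqcup\Psi_r,\qquad \Delta_I^+=\Xi_1\sqcup\dots\sqcup\Xi_r .
\end{equation}
The first of these decompositions is primitive, and each non-empty $\Psi_a$ has full support.
\end{itemize}
\end{theorem}

What remains is to decide how many parts can have full support. Our main theorem says that in the two classes above the answer is the same as for permutations.

\begin{theorem}\label{thm:main}
Let $\A$ be an irreducible crystallographic arrangement or a regular arrangement, and let $\Delta^+=\Phi_1\sqcup\dots\sqcup\Phi_r$ be a decomposition into non-empty parts. Then there is a block $I\neq S$ such that, writing $\Phi_a=\Psi_a[\Xi_a]$ and renumbering the parts, we have \eqref{eq:two} and one of the following:
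\begin{itemize}
\item[(a)] $\Psi_1=\Delta^+/I$, and $\Psi_a=\emptyset$ for $a\geq2$;
\item[(b)] $|S\setminus I|\geq2$, $\Psi_1$ is simple, $\Psi_2=\Psi_1^c$, and $\Psi_a=\emptyset$ for $a\geq3$.
\end{itemize}
No decomposition admits both forms. In case {\rm(a)} the part $\Phi_1$ is unique, and the smallest possible $I$ is $\supp\Phi_1^c$. In case {\rm(b)} the block $I$ is unique.

The decomposition is irreducible if and only if
\begin{itemize}
\item[(i)] the decomposition of $\Delta_I^+$ in \eqref{eq:two} is irreducible;
\item[(ii)] $\Xi_a=\emptyset$ whenever $\Psi_a\neq\emptyset$; and
\item[(iii)] $|S\setminus I|=1$ in case {\rm(a)}.
\end{itemize}
\end{theorem}

Localizations of crystallographic arrangements are crystallographic, and a product of arrangements is decomposed one factor at a time. In rank two the problem is trivial. The theorem therefore produces all decompositions recursively.

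\begin{example}
Write $xyz$ for $x\alpha_1+y\alpha_2+z\alpha_3$. The three sets
$$\Phi_1=\{100,101,201,311,210,211\},\quad \Phi_2=\{321,110,111,221,010\},\quad \Phi_3=\{001\}$$
decompose the positive roots of a sporadic crystallographic arrangement from \cite{CH15}. Here case (b) holds with $I=\{\alpha_3\}$, $\Psi_1=\{10,31,21\}$ and $\Psi_2=\{32,11,01\}$, and the decomposition is irreducible.
\end{example}

The new content of Theorem~\ref{thm:main} lies in rank three. In higher rank every irreducible crystallographic arrangement is a restriction of a Weyl arrangement, so that \cite{DGOPW} applies. In rank three there are $55$ irreducible crystallographic arrangements, with up to $37$ planes \cite{CH12}. Most of them are not such restrictions, and neither are the regular arrangements, with finitely many exceptions. Our proof in rank three uses neither the classification nor an inner product.

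\subsection{}
The statement one would most like to have is Theorem~\ref{thm:main} for all irreducible simplicial arrangements. It is false.

\begin{theorem}\label{thm:counter}
There is a simplicial arrangement of $21$ pseudolines with a primitive decomposition into three parts of size $7$. In this arrangement some simple inversion set is not irreducible.
\end{theorem}

Thus the bound of two cannot be added to Theorem~\ref{thm:reduction}. We do not claim that this arrangement can be drawn with straight lines, and we have not decided whether Theorem~\ref{thm:main} holds for every irreducible \emph{real} simplicial arrangement.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects basic facts, and \S\ref{sec:blocks} proves Theorem~\ref{thm:reduction}. In \S\ref{sec:level} we prove a convexity property of crystallographic arrangements of rank three. It is the main tool in the proof of Theorem~\ref{thm:main} in \S\ref{sec:main}. Two applications follow in \S\ref{sec:appl}, and \S\ref{sec:counter} contains the construction for Theorem~\ref{thm:counter}.

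\section{Preliminaries on inversion sets}\label{sec:prelim}

We identify faces with their sign vectors. A \emph{flat} is the zero set of a face. We use the following standard facts \cite[Chapter~4]{BLSWZ}.
\begin{itemize}
\item If $F$ is a face and $D$ is a chamber, then replacing the zeros of $F$ by the signs of $D$ gives a chamber $F\circ D$ having $F$ as a face.
\item Any two chambers are joined by a \emph{minimal gallery}, which crosses each separating hyperplane once and no other. In particular each non-empty inversion set contains a simple root.
\item The faces of a simplicial chamber correspond to the sets of its walls. The zero set of a face is the flat spanned by the corresponding walls.
\item A flat of rank two can be listed as $H_1,\dots,H_m$ so that its intersections with inversion sets are exactly the initial and the final segments.
\end{itemize}
By the last fact, \emph{a flat of rank two meets at most two parts of a decomposition}.

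The next proposition is proved for permutations in \cite{DDMRWW}. It rests on a known description of inversion sets (compare \cite{BEZ,M}), whose proof we include so as to cover oriented matroids.

\begin{proposition}\label{prop:union}
Any union $U$ of parts of a decomposition of $\Delta^+$ is an inversion set.
\end{proposition}

\begin{proof}
The set $U$ meets each flat of rank two in an initial or final segment. Equivalently, the sign vector which is negative exactly on $U$ restricts to a chamber of each localization of rank two. We show that every sign vector with this property is a chamber. The property does not involve $C$, so we may use induction on $|U|$ for all base chambers at once. It then suffices to find a wall of $C$ in $U$ when $U\neq\emptyset$, and to move $C$ across it.

Choose $D$ with $\Phi(D)\cap U\neq\emptyset$ and $|\Phi(D)|$ minimal, and suppose that $|\Phi(D)|\geq2$. Let $H'$ and then $H$ be the last two hyperplanes crossed by a minimal gallery from $C$ to $D$. By minimality $H\in U$ and $H'\notin U$. They are walls of one chamber, so they determine a face $F$ of codimension two, which is also a face of $D$. List the zero set of $F$ as $H_1,\dots,H_m$ so that $\Phi(D)$ meets it in $H_1,\dots,H_j$, with $H_{j-1}=H'$ and $H_j=H$. Then $U$ meets this flat in a non-empty final segment, so $H_m\in U$. Some chamber with face $F$ has inversion set $(\Phi(D)\setminus\{H_1,\dots,H_j\})\cup\{H_m\}$, which contradicts minimality. Hence $\Phi(D)$ consists of a single wall of $C$, and this wall lies in $U$.
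\end{proof}

We view an arrangement of rank three as lines in the projective plane, or as circles on the sphere. A \emph{double point} is a vertex on exactly two lines. The reducible arrangements of rank three are the \emph{near-pencils}, in which all lines but one are concurrent. The following is folklore; see \cite{C12} for (i).

\begin{lemma}\label{lem:pencil}
Let $\A$ be real, irreducible and of rank three, and let $v,v'$ be two vertices of a chamber. Then {\rm(i)} $v$ and $v'$ are not both double points, and {\rm(ii)} some line contains neither of them.
\end{lemma}

\begin{proof}
Let $L$ be the line $vv'$.

(i) Suppose that $M$ and $M'$ are the only other lines through $v$ and $v'$. On the sphere, the two triangles on the edge $vv'$ have as apexes the two points $\pm x$ of $M\cap M'$. So a half of $M$ from $x$ to $-x$ is crossed only by $L$. Every other line then contains $x$, and $\A$ is a near-pencil.

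(ii) Otherwise, sending $L$ to infinity leaves two families of parallel lines. As there is no quadrilateral chamber, one family has a single line, and $\A$ is a near-pencil.
\end{proof}

\section{Blocks and proof of the reduction theorem}\label{sec:blocks}

The chambers of $\A/I$ are the faces of $\A$ with zero set $\Delta_I^+$. If $\Psi$ is the inversion set of such a face $G$, and $\Xi=\Phi(D)\cap\Delta_I^+$, then $\Psi[\Xi]=\Phi(G\circ D)$. Hence inflations are inversion sets, and
\begin{equation}\label{eq:block}
I\text{ is a block of }\Phi(D)\iff D\text{ has a face with zero set }\Delta_I^+ .
\end{equation}
Three consequences are immediate. An inversion set and its complement have the same blocks. The blocks of $\Psi$ correspond to the blocks of $\Psi[\Xi]$ which contain $I$. Finally, a union of two blocks is a block, as one sees by intersecting two faces of a simplicial chamber.

The following lemma is the key point. A special case for finite Coxeter groups appears in \cite[\S2]{GO}.

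\begin{lemma}\label{lem:face}
Any two chambers have a common face whose zero set is the flat spanned by the hyperplanes separating them.
\end{lemma}

\begin{proof}
Let $D_0,\dots,D_k$ be a minimal gallery crossing $H_1,\dots,H_k$. We use induction on $k$, the case $k=0$ being trivial. Let $F$ be a common face of $D_0$ and $D_{k-1}$ whose zero set is spanned by $H_1,\dots,H_{k-1}$. It corresponds to a set $K$ of walls of $D_{k-1}$. Let $F'$ be the face of $D_{k-1}$ corresponding to $K\cup\{H_k\}$. Its zero set is spanned by $H_1,\dots,H_k$. It is a face of $F$, hence of $D_0$. It is also a face of the facet shared by $D_{k-1}$ and $D_k$, hence of $D_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\Phi_a=\Phi(C_a)$. Lemma~\ref{lem:face} for $C$ and $C_a$ shows that the flat spanned by $\Phi_a$ is the zero set of a common face of $C$ and $C_a$. So it equals $\Delta_J^+$ with $J=\supp\Phi_a$, and $J$ is a block of $\Phi_a$. Let $b\neq a$. By Proposition~\ref{prop:union} there is a chamber with inversion set $\Phi_a\sqcup\Phi_b$, and it is separated from $C_b$ exactly by $\Phi_a$. By Lemma~\ref{lem:face} and \eqref{eq:block}, $J$ is a block of $\Phi_b$. This proves (i).

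In (ii), the equalities \eqref{eq:two} are clear, and the first decomposition is primitive because $I$ is maximal. By (i) applied to $\A/I$, the support of a non-empty $\Psi_a$ is a non-empty block of this decomposition, so it is full.
\end{proof}

\begin{corollary}\label{cor:infl}
An inflation $\Psi[\Xi]$ is irreducible if and only if one of $\Psi,\Xi$ is empty and the other is irreducible.
\end{corollary}

\begin{proof}
We have $\Psi[\Xi]=\Psi[\emptyset]\sqcup\emptyset[\Xi]$, and the decompositions of $\emptyset[\Xi]$ are just those of $\Xi$. A decomposition of $\Psi[\emptyset]$ extends to one of $\Delta^+$ by the parts $\Psi^c[\emptyset]$ and $\Delta_I^+$. The last part has support $I$, so $I$ is a block of every part. Hence the decompositions of $\Psi[\emptyset]$ are exactly the inflations of those of $\Psi$.
\end{proof}

\begin{corollary}\label{cor:simple}
Suppose that $n\geq2$ and that no decomposition of $\Delta^+$ has three parts of full support. Then every simple inversion set $\Phi$ is irreducible.
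\end{corollary}

\begin{proof}
Every subset of $S$ is a block of $\emptyset$ and of $\Delta^+$, so $\Phi$ and $\Phi^c$ are non-empty. If $\Phi$ had a decomposition into two or more non-empty parts, adding $\Phi^c$ would give at least three. One of them would have proper support, which would be a non-trivial block of $\Phi^c$ and hence of $\Phi$.
\end{proof}

\section{Roots of level one}\label{sec:level}

\subsection{}
We begin with a lemma on lattice polygons. Its proof peels off the boundary repeatedly, a device familiar from toric geometry and used, for example, in \cite{HS}.

Let $(\rho_i)$ be a cyclic sequence in $\Z^2$ which winds once around the origin and has $\det(\rho_i,\rho_{i+1})=1$. Then $\rho_{i-1}+\rho_{i+1}=d_i\rho_i$, where $d_i=\det(\rho_{i-1},\rho_{i+1})$. Suppose that points $\gamma_i\in\Z^2$ satisfy
$$\gamma_i-\gamma_{i-1}=c_i\rho_i,\qquad c_i\geq0 .$$
They are the vertices, possibly repeated, of the convex polygon
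$$Q=\{q\in\R^2\mid h_i(q)\geq0\text{ for all }i\},\qquad h_i(q):=\det(\rho_i,q-\gamma_i),$$
and the line $h_i=0$ meets $Q$ in the side $[\gamma_{i-1},\gamma_i]$. The function $h_{i-1}+h_{i+1}-d_ih_i$ is constant, and evaluating it at $\gamma_i$ gives
\begin{equation}\label{eq:c}
h_{i-1}+h_{i+1}-d_ih_i=c_i .
\end{equation}
Call $P\subseteq\Z^2$ \emph{segment-closed} if it contains all lattice points on the segments joining its elements.

\begin{lemma}\label{lem:fill}
Suppose that no two consecutive $c_i$ vanish. If $P$ is segment-closed and contains all the $\gamma_i$, then $P\supseteq Q\cap\Z^2$.
\end{lemma}

\begin{proof}
We use induction on $|Q\cap\Z^2|$. The lattice points on the sides lie in $P$, so assume that $Q$ has an interior lattice point. There all $h_i\geq1$, and \eqref{eq:c} gives
\begin{equation}\label{eq:d}
d_i\leq0\ \Longrightarrow\ c_i\geq2-d_i .
\end{equation}
Call $i$ \emph{removable} if $c_i=0$ and $d_i=1$. Deleting such an index gives data of the same kind for the same polygon, with $d_{i-1}$ and $d_{i+1}$ lowered by one. It also preserves the hypothesis, so we may assume that no index is removable. With \eqref{eq:d} this gives $c_i':=c_i+d_i-2\geq0$ for all $i$.

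Put $\gamma_i':=\gamma_i-\rho_i+\rho_{i+1}$. Then $h_i(\gamma_i')=h_{i+1}(\gamma_i')=1$ and $\gamma_i'-\gamma_{i-1}'=c_i'\rho_i$. So the $\gamma_i'$ are the vertices of the polygon $Q'=\{h_i\geq1\text{ for all }i\}$, which contains every interior lattice point of $Q$.

We claim that all $\gamma_i'$ lie in $P$. The line $h_i=1$ carries, in this order, the points
$$\gamma_{i-1}-\rho_{i-1},\qquad \gamma_{i-1}',\qquad \gamma_i',\qquad \gamma_i+\rho_{i+1}.$$
The first is in $P$ if $c_{i-1}>0$, and the last is in $P$ if $c_{i+1}>0$. If $c_i=0$ both conditions hold, so $\gamma_{i-1}',\gamma_i'\in P$. Now let $i$ be arbitrary. Applying the case just treated to $i-1$ and $i+1$ where needed, we find that one of the first two points and one of the last two lie in $P$. Hence $\gamma_i'\in P$.

If $Q'$ has no interior lattice point we are done. Otherwise delete removable indices from the data of $Q'$ until none is left. By \eqref{eq:d} for $Q'$, a surviving index with $c_i'=0$ now has $d_i\geq2$. But originally $d_i=2-c_i$, and deletions only lower $d_i$. So $c_i=0$, and neither neighbour of $i$ was deleted. Two consecutive surviving indices with $c_i'=0$ would therefore contradict the hypothesis on $Q$. Thus the inductive hypothesis applies to $Q'$.
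\end{proof}

\subsection{}\label{ss:level}
Let $\A$ be an irreducible crystallographic arrangement of rank three, with simple roots $\alpha_1,\alpha_2,\alpha_3$. The \emph{base} of a chamber consists of the three roots which define its walls and are positive on it. Each base is a basis of the root lattice, and every root has coordinates of one sign in it. Put
$$P:=\{(x,y)\in\Z^2\mid\alpha_1+x\alpha_2+y\alpha_3\text{ is a root}\},$$
and identify the points of $P$ with these positive roots. Let $Y$ be the set of roots of the form $x\alpha_2+y\alpha_3$, regarded as vectors $(x,y)$. List it counterclockwise as $\rho_i$, $i\in\Z/2m\Z$, with $\rho_1=(1,0)$ and $\rho_m=(0,1)$.

Let $F$ be the ray of $C$ on which $\alpha_2$ and $\alpha_3$ vanish. The chambers $D_i$ around $F$ have bases $\{\gamma_i,\rho_{i+1},-\rho_i\}$. As $\gamma_i$ is positive on $F$ and these are lattice bases, we have $\gamma_i\in P$ and $\det(\rho_i,\rho_{i+1})=1$. Here $D_0=C$ and $\gamma_0=(0,0)$.

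The facet shared by $D_{i-1}$ and $D_i$ has two rays, $F$ and $v_i$ say. The form $\gamma_i-\gamma_{i-1}$ vanishes on both, so $\gamma_i=\gamma_{i-1}+c_i\rho_i$. Reading this in the base of $D_{i-1}$ shows that $c_i\geq0$. If $c_i=0$, then $D_{i-1}$ and $D_i$ fill a half-plane near the vertex $v_i$. Therefore
\begin{equation}\label{eq:double}
c_i=0\ \Longrightarrow\ v_i\text{ is a double point}.
\end{equation}
Let $Q$ be the polygon with vertices $\gamma_i$. We order $\Z^2$ coordinatewise.

\begin{proposition}\label{prop:convex}
In this setting:
\begin{itemize}
\item[(i)] $P=Q\cap\Z^2$.
\item[(ii)] For each $i$, the set $P$ is closed under coordinatewise maxima and minima taken in the basis $\rho_{i+1},-\rho_i$.
\item[(iii)] Suppose $m\geq3$. If $q<w$ in $P$, there is a step $e\in\{(1,0),(0,1),(1,1)\}$ with $q+e\in P$ and $q+e\leq w$.
\end{itemize}
\end{proposition}

Part (i) is due to Cuntz and Heckenberger, who proved it for $m\leq4$ and checked the rest by computer from their classification \cite[Lemma~3.7]{CH12}. Cuntz \cite[Remark~4.21]{C19} notes that no short proof was known.

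\begin{proof}
(i) Expanding an element of $P$ in the base of $D_i$ shows that $h_i\geq0$ on $P$. So $P\subseteq Q$.

Let $q$ be a lattice point on a segment with endpoints in $P$, and suppose that $q\notin P$. Regarded as a vector with $\alpha_1$-coefficient $1$, it is primitive, and so it lies strictly between two consecutive roots $\mu,\nu$ of the cone spanned by the endpoints. The roots $\mu,-\nu$ belong to a base. Hence $q=k\mu+l\nu$ with integers $k,l\geq1$, and $q$ has $\alpha_1$-coefficient at least $2$. This contradiction shows that $P$ is segment-closed.

By \eqref{eq:double} and Lemma~\ref{lem:pencil}(i), no two consecutive $c_i$ vanish. Now Lemma~\ref{lem:fill} gives (i).

(ii) In the given basis each $\rho_j$ has coordinates of one sign. So $Q$ is defined by inequalities $ax-by\leq c$ with $ab\geq0$. Each such half-plane is closed under maxima and minima.

(iii) Here all $d_i\geq1$. If $c_i>0$, then $Q$ contains a translate of the segment $[0,\rho_i]$ on the line $h_i=0$. If $c_i=0$, it contains one on the line $h_i=1$, between $\gamma_i-\rho_{i-1}$ and $\gamma_i+\rho_{i+1}$. Apply this to $\rho_i=\pm(0,1)$. By convexity, every lattice column strictly between the two extreme ones meets $Q$ in a segment of length at least one. So every lattice column meeting $Q$ meets $P$, and the same holds for rows.

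If $q$ and $w$ share a coordinate, (iii) follows from (i). Otherwise $w\geq q+(1,1)$. Choose $p\in P$ in the column next to the right of $q$, and $p'\in P$ in the row next above $q$. By (ii) with $i=0$ we may assume that $p,p'\geq q$. Then $p=q+(1,0)$, or $p'=q+(0,1)$, or $\min(p,p')=q+(1,1)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In rank three a decomposition has at most three non-empty parts. We say that a root in $\Phi_a$ has \emph{colour} $a$.

\begin{lemma}\label{lem:sign}
Let $\A$ be real of rank three, let $\Delta^+=\Phi_1\sqcup\Phi_2\sqcup\Phi_3$, and let $\beta_a\in\Phi_a$ for $a=1,2,3$. Then $\beta_1,\beta_2,\beta_3$ is a basis, and every root in $\Phi_b$ has positive $\beta_b$-coordinate.
\end{lemma}

\begin{proof}
Let $\Phi_a=\Phi(C_a)$. On each of the chambers $\pm C,\pm C_1,\pm C_2,\pm C_3$ the sign of a positive root depends only on its colour, and all eight sign patterns occur. So the $\beta_a$ are independent. Suppose that $\gamma=\sum k_a\beta_a$ lies in $\Phi_b$ and $k_b\leq0$. Choose the pattern so that $\Phi_b$ is positive and $k_a\beta_a\leq0$ for $a\neq b$. Then $\gamma\leq0$ on that chamber, a contradiction.
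\end{proof}

\begin{proposition}\label{prop:cryst}
In an irreducible crystallographic arrangement of rank three, no decomposition has three parts of full support.
\end{proposition}

\begin{proof}
Suppose that there is one. Each part contains exactly one simple root.

By Lemma~\ref{lem:pencil}(i), at most one vertex of $C$ is a double point. For the moment let $\alpha_1$ be a wall joining two vertices of $C$ which are not. By \eqref{eq:double} we have $(1,0),(0,1)\in P$, and so $(1,1)\in P$. Thus the sum of the simple roots is a root.

Now renumber so that $\alpha_a\in\Phi_a$ and $\alpha_1+\alpha_2+\alpha_3\in\Phi_1$, and use the notation of \S\ref{ss:level} for this numbering. Put $P_a:=P\cap\Phi_a$. Each $P_a$ is non-empty. Indeed, a minimal gallery from $C$ to the chamber of $\Phi_a$ crosses some hyperplane not containing $F$, and the first such hyperplane is one of the $\gamma_i$.

Let $p\in P_1$, $\mu\in Y\cap\Phi_2$ and $\nu\in Y\cap\Phi_3$. Lemma~\ref{lem:sign} says that
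\begin{equation}\label{eq:star}
p+k\mu+l\nu\in P_2\ \Longrightarrow\ k>0,\qquad p+k\mu+l\nu\in P_3\ \Longrightarrow\ l>0 .
\end{equation}
Taking $\mu=(1,0)$ and $\nu=(0,1)$, we see that $P_1$ is closed downwards in $P$. It contains $(1,1)$, hence also $(0,0)$ and, by \eqref{eq:double}, at least one of $(1,0)$ and $(0,1)$. Consequently,
\begin{equation}\label{eq:steps}
\text{for each }e\in\{(1,0),(0,1),(1,1)\}\text{ there is }p\text{ with }p,\ p+e\in P_1 .
\end{equation}

\emph{The case $m=2$.} Here $Q$ is a rectangle. Let $a,b\geq1$ be the largest first and second coordinates occurring in $P_1$. By \eqref{eq:star}, the points of $P_2$ have $x>a$ and those of $P_3$ have $y>b$. So the points $(a-1,b+1)$, $(a,b)$, $(a+1,b-1)$ lie in $P$ and have colours $3,1,2$. These three roots are linearly dependent, contrary to Lemma~\ref{lem:sign}.

\emph{The case $m\geq3$.} Consider the points of $P$ which are $\geq$ a point of $P_2$ and $\geq$ a point of $P_3$. They exist by Proposition~\ref{prop:convex}(ii). Let $w$ be a minimal one. It is not in $P_1$, and by the symmetry between the indices $2$ and $3$ we may assume that $w\in P_3$.

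Let $q$ be maximal among the points of $P_2$ below $w$, and let $e$ be given by Proposition~\ref{prop:convex}(iii). The point $q+e$ is not in $P_1$, which is closed downwards, nor in $P_2$, by the maximality of $q$. So it is in $P_3$, and $q+e=w$ by the minimality of $w$.

The positive roots in $Y$ split into two segments, of colours $2$ and $3$. So for some $1\leq j<m$ we have $\mu:=\rho_j\in\Phi_2$ and $\nu:=\rho_{j+1}\in\Phi_3$. Choose $p$ as in \eqref{eq:steps} and write
$$q-p=w-(p+e)=k\mu+l\nu .$$
By \eqref{eq:star}, $k>0$ and $l>0$. Proposition~\ref{prop:convex}(ii) for the basis $\nu,-\mu$ shows that $P$ contains
$$q':=p+k\mu=q-l\nu\qquad\text{and}\qquad w':=p+e+l\nu=w-k\mu .$$
By \eqref{eq:star}, the first expression for $q'$ shows that $q'\notin P_3$, and the second shows that $q'\notin P_1$. So $q'\in P_2$, and in the same way $w'\in P_3$.

Both points are $\leq w$, so $\max(q',w')=w$ by minimality. Now $w'$ has smaller first coordinate than $w$, because $\mu\neq(0,1)$. Likewise $q'$ has smaller second coordinate than $w$, because $\nu\neq(1,0)$. Hence $q'$ and $w$ have the same first coordinate, and $w'$ and $w$ have the same second coordinate. This forces $\nu=(0,1)$ and $\mu=(1,0)$. Then $m=2$, a contradiction.
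\end{proof}

\begin{proposition}\label{prop:regular}
In a regular arrangement, no decomposition has three parts of full support.
\end{proposition}

\begin{proof}
Let $O$ be the centre of the polygon. For $i\in\Z/m\Z$ let $u_i$ be the unit vector at angle $2\pi i/m$, let $L_i$ be the side on which $\ell_i:=1-\langle u_i,\cdot\,\rangle$ vanishes, and let $M_i$ be the axis at angle $\pi i/m$. The reflection in $M_{i+j}$ exchanges $L_i$ and $L_j$, so these three lines are concurrent when $i\neq j$.

Suppose that three colours have full support. At most two occur at $O$, so we may assume that no axis has colour $3$. Then at least two sides have colour $3$.

First suppose that one of the other colours, say $2$, occurs on no side. Then it occurs on the line at infinity and on at least two axes, hence on two consecutive axes. Colour $1$ must then occur on a side. The reflection in an axis of colour $2$ preserves the colours of the sides, since no vertex sees three colours. Two consecutive reflections generate a group which is transitive on the sides, a contradiction.

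So all three colours occur on sides. If $L_i$ has colour $3$ and $L_j$ does not, then $M_{i+j}$ has the colour of $L_j$. In particular colours $1$ and $2$ both occur at $O$. By Lemma~\ref{lem:sign}, all roots of colour $3$ have the same sign on a vector representing a vertex where colours $1$ and $2$ meet. Applied to $O$, this shows that the roots of the sides of colour $3$ are the homogenized forms $\ell_i$, up to scalars of a common sign. Applied to $L_j\cap L_k$, where $L_j$ and $L_k$ have colours $1$ and $2$, it then shows that the $u_i$ of colour $3$ lie on one side of the chord $u_ju_k$. Hence the sides of colour $3$ are consecutive.

We can therefore find $L_i,L_{i+1}$ of colour $3$, and $L_j,L_{j+1}$ of colours $1$ and $2$ in some order. The axis $M_{i+j+1}$ then has both the colour of $L_j$ and that of $L_{j+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
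\emph{Rank at most three.} Let $I$ be a maximal proper block. If $|S\setminus I|=1$ we have (a). Otherwise $\A/I$ has rank two or equals $\A$. By Theorem~\ref{thm:reduction} and Propositions~\ref{prop:cryst} and~\ref{prop:regular}, at most two $\Psi_a$ are non-empty. Since they form a primitive decomposition, we have (b), and Corollary~\ref{cor:simple} shows that $\Psi_1$ and $\Psi_2$ are irreducible.

Suppose that (b) holds for $I$. We show that every proper block $J$ of the decomposition lies in $I$. If not, then $I\cup J$ is a larger block, so it equals $S$. This forces $n=3$, $I=\{s\}$ and $J=S\setminus\{s\}$. All roots outside $\Delta_J^+$ lie in one part, so one of $\Phi_1,\Phi_2$, say $\Phi_2$, is contained in $\Delta_J^+$. Being simple, $\Psi_2$ contains two adjacent vertices of the line $s$. Every other line through either of them belongs to $\Phi_2$, and so passes through the vertex $X_J$, which is not on $s$. Both are therefore double points, contrary to Lemma~\ref{lem:pencil}(i).

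It follows that $I$ is unique in case (b). It also follows that (a) and (b) exclude each other, since (a) yields a block with $n-1$ elements. If two different parts could serve as $\Phi_1$ in (a), we would have $\Delta^+=\Delta_I^+\cup\Delta_J^+$ with $I,J\neq S$. This is impossible, by irreducibility in rank two and by Lemma~\ref{lem:pencil}(ii) in rank three.

\emph{Rank at least four.} By the classification \cite{CH15}, every irreducible crystallographic arrangement of rank greater than three is a restriction of a Weyl arrangement; see \cite{CL}. So $\A$ comes from an irreducible quotient root system, which has a highest root, of full support. We use three results of \cite{DGOPW}, all stated in its introduction, where simple sets are called primitive.
\begin{enumerate}
\item Every inversion set $\Phi$ has a unique \emph{canonical form} $\Psi[\Xi]$ with $I\neq S$, in which either $\Psi$ is simple, or $\Psi\in\{\emptyset,\Delta^+/I\}$ and $I$ is minimal with this property.
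\item Join two roots of $\Phi$ when their difference lies in $\pm\Phi^c$. Each connected component of this graph is inflated from the set $I$ of the canonical form of $\Phi$.
\item A simple inversion set is irreducible.
\end{enumerate}
Let $\Phi_1$ be the part containing the highest root, with canonical form $\Psi_1[\Xi_1]$. Then $\Psi_1\neq\emptyset$. If $\Psi_1=\Delta^+/I$ we have (a). Otherwise $\Psi_1^c[\Xi_1^c]$ is the canonical form of $\Phi_1^c$. A flat of rank two meets at most two parts, so each $\Phi_a$ with $a\geq2$ is a union of components of the graph of $\Phi_1^c$. By (2), $I$ is a block of the decomposition, and (3) applied to $\Psi_1^c$ gives (b). Again $\Psi_1$ and $\Psi_2$ are irreducible. In any expression of the form (a) or (b), the part containing the highest root has $\Psi_a\neq\emptyset$. The uniqueness statements therefore follow from (1).

In every rank, (a) holds for $I\neq S$ exactly when $I\supseteq\supp\Phi_1^c$. The criterion for irreducibility follows from Corollary~\ref{cor:infl}, since $\Delta^+/I$ is irreducible exactly when $\A/I$ has rank one.
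\end{proof}

\section{Descents and an enumerative result}\label{sec:appl}

A \emph{descent} of $\Phi(D)$ is a wall of $D$ which belongs to $\Phi(D)$. The next statement is proved in \cite[\S8]{DDMRWW} for permutations, where it yields the simplicial faces of the Littlewood--Richardson cone, and in \cite{DGOPW} for Weyl groups. See \cite{HP} for the related conjecture on Coxeter groups.

\begin{corollary}
Let $\A$ be crystallographic or regular. The descents of the parts of any decomposition of $\Delta^+$ together form a basis of $(\R^n)^*$. In particular there are exactly $n$ of them.
\end{corollary}

\begin{proof}
If there are at most two non-empty parts, their descents are the walls of one chamber. Otherwise there is a block $I\neq\emptyset,S$. This follows from Theorem~\ref{thm:main} if $\A$ is irreducible, and if not we take the simple roots of a factor.

By \eqref{eq:block} the chamber of $\Phi_a$ has a face $G$ with zero set $\Delta_I^+$. Its walls containing $G$ are those of the corresponding chamber of $\A_I$, and its other walls restrict bijectively to the walls of $G$. So the descents of $\Phi_a$ are those of $\Xi_a$, together with one lift of each descent of $\Psi_a$. The arrangements $\A_I$ and $\A/I$ are crystallographic (see \cite{CL}) or have rank at most two, and induction on the rank finishes the proof.
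\end{proof}

\begin{corollary}
Let $\A$ be as in Theorem~\ref{thm:main} and of rank three. For $s\in S$ let $n_s$ be the number of vertices on the projective line $s$, and let $m_s$ be the number of lines through the vertex of $C$ opposite to $s$. The number of unordered decompositions of $\Delta^+$ into three non-empty parts is
$$\sum_{s\in S}(m_s+n_s-4).$$
\end{corollary}

\begin{proof}
In case (a) we must have $I=S\setminus\{s\}$, and $\Delta_I^+$ is cut into two non-empty segments, in $m_s-1$ ways. In case (b) we must have $I=\Phi_3=\{s\}$, and $\Delta^+/I$ is cut into two segments of size at least two. Since $n_s\geq3$ by Lemma~\ref{lem:pencil}(ii), this can be done in $n_s-3$ ways.
\end{proof}

For $A_3$ and $B_3$ the formula gives $5$ and $9$, in agreement with \cite[\S6]{DDMRWW}.

\section{A primitive decomposition with three parts}\label{sec:counter}

We prove Theorem~\ref{thm:counter} by drawing pseudolines on the surface of a cube. The method is the usual duality between pseudolines and tilings by centrally symmetric polygons.

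\subsection{The tiling}
Tile the square $0\leq u,v\leq7$ by the $22$ rectangles shown below. Equal letters mark the unit cells of one tile, $u$ increases to the right, and $v$ increases upwards.
$$
\begin{array}{|ccccccc|}
\hline
A&A&B&B&C&C&D\\
A&A&E&F&C&C&G\\
H&I&E&J&J&K&G\\
H&L&L&J&J&M&M\\
N&L&L&O&P&M&M\\
N&Q&R&R&P&S&T\\
U&U&R&R&V&V&T\\
\hline
\end{array}
$$
Two properties can be read off.
\begin{itemize}
\item[(T1)] Every $2\times2$ window shows either one letter or exactly three.
\item[(T2)] Neighbouring tiles meet the bottom and top sides at $u=2,4,6$, the left side at $v=1,3,5$, and the right side at $v=2,4,6$.
\end{itemize}
Place copies of the tiling on three faces of the cube $[0,7]^3$ by sending $(u,v)$ to $(u,v,0)$, to $(0,u,v)$ and to $(v,0,u)$. Tile the other three faces by the antipodal map $(x,y,z)\mapsto(7-x,7-y,7-z)$.

We claim that \emph{each lattice point on the boundary of a tile lies in exactly three tiles}. Inside a face this is (T1), and at a corner of the cube it is clear. Up to cyclic permutation of the coordinates and the antipodal map, there are two edges to check. Along $y=z=0$ a bottom side meets a left side, with $x=u=v$. Along $y=7$, $z=0$ a top side meets a right side, with $x=u=7-v$. In both cases (T2) shows that tiles meet at $x=2,4,6$ on one face and at $x=1,3,5$ on the other. This proves the claim.

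\subsection{The pseudolines}
In each tile, join the midpoint of every unit boundary segment to the opposite midpoint by a straight segment through the centre. In the square these segments form seven vertical and seven horizontal strands.

Number the positions $1,\dots,7$ by increasing $u$ or $v$, and put
$$\sigma=(1\,2)(3\,4)(5\,6),\qquad\tau=(2\,3)(4\,5)(6\,7).$$
From bottom to top, the vertical strands undergo $\sigma,\tau,\sigma$, in the tiles $URV$, $LJM$, $ABC$. From left to right, the horizontal strands undergo $\tau,\sigma,\tau,\sigma$, in the tiles $NHA$, $RLE$, $PJC$, $TMG$. Each vertical strand crosses each horizontal one. A $p\times q$ tile accounts for $pq$ such crossings, for a total of $49$, so each of these pairs crosses exactly once.

Follow the seven strands which start on the edge $y=0$, $z=7$, cross the face $y=0$, and then cross the face $z=0$. They undergo $\sigma,\tau,\sigma,\tau$ and then $\sigma,\tau,\sigma$:
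\begin{gather*}
1234567\to2143657\to2416375\to4261735\\
\to4627153\to6472513\to6745231\to7654321 .
\end{gather*}
Thus any two of them cross exactly once, and each ends at the antipode of its starting point. With their antipodal images they form a family $\Phi_1$ of seven centrally symmetric simple closed curves. Cyclic permutation of the coordinates gives families $\Phi_2$ and $\Phi_3$. Two different families share exactly one antipodal pair of faces, in which one is vertical and the other horizontal.

Hence any two of the $21$ curves meet in exactly one pair of antipodal points, and cross there. They form an arrangement of pseudolines, and so an oriented matroid of rank three \cite[Chapter~6]{BLSWZ}. Its vertices are the centres of the tiles.

The strands cut each tile into sectors, one for each lattice point on its boundary. A chamber is the union of the sectors at one such point, and its vertices are the centres of the tiles containing that point. By the claim above, every chamber is a triangle.

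\subsection{The decomposition}
Let $C$ be the chamber at the origin, and let $C_1$ be the chamber at $(7,0,0)$. The edge of the cube joining them crosses each curve of $\Phi_1$ once and meets no other curve. So $\Phi_1=\Phi(C_1)$, and by symmetry
$$\Delta^+=\Phi_1\sqcup\Phi_2\sqcup\Phi_3$$
is a decomposition. No vertex lies on more than four pseudolines, so all three parts have full support.

It remains to see that $\Phi_1$ is simple. A block with two elements would make $\Phi_1$ or $\Phi_1^c$ concurrent. By \eqref{eq:block}, a block with one element would be a common wall of $C$ and $C_1$. Each of these two chambers has one wall in each family. Their walls in $\Phi_1$ are the first and the last curve along the edge joining them. Their walls in each of the other families are the strands in position $1$ on two opposite sides of a face. But both the vertical and the horizontal strand which start in position $1$ end in position $4$. So there is no common wall.

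Thus $\Phi_1$ is simple and the decomposition is primitive. The inversion set $\Phi_1^c=\Phi_2\sqcup\Phi_3$ is simple and is not irreducible. This proves Theorem~\ref{thm:counter}. \qed

\end{document}
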